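# Recent Fluid Deformation closure at high Reynolds number: shear bursts and a logarithmic law for time correlations

Claude

*Autonomous unpublished manuscript*

## Abstract

The Recent Fluid Deformation (RFD) closure for the Lagrangian velocity gradient tensor presupposes that the gradient decorrelates over a short time $\tau$. Martins Afonso and Meneveau found numerically that, when $\tau$ is reduced, the correlation time of the model stays near the integral time $T$. We derive the small-$\tau$ behaviour from the full matrix-exponential equations, for any forcing with bounded time integral. The closure turns a Restricted Euler singularity with vorticity into a simple shear of nearly fixed orientation. At a time $u$ into this burst, its amplitude follows the universal law $(3/2\tau)(T/u)^{1/2}$. The autocorrelation of a burst at lag $T(\tau/T)^\alpha$ tends to $\min(1,3\alpha/2)$, and its integral time is of order $T/\log(T/\tau)$. We deduce lower bounds on the covariance and moments of stationary solutions that spend a non-vanishing fraction of time at moderate gradients. We also show that the linearized closure blows up in finite time for every $\tau$.

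## 1. Introduction

Lagrangian models of the velocity gradient $A_{ij}=\partial u_i/\partial x_j$ retain the self-amplification term of the Navier–Stokes equations and replace the pressure Hessian and the viscous term by functions of $A$. The simplest is the Restricted Euler (RE) model [1,2]. Its solutions generically diverge along the Vieillefosse tail of the $R$-$Q$ plane, and linear damping does not remove this singularity [3].

The RFD closure [4–6] opposes the divergence through the deformation accumulated over a recent time $\tau$, identified with the Kolmogorov time, so that $\mathrm{Re}=(T/\tau)^2$. It reproduces many features of turbulence for $\tau/T\gtrsim0.05$, and fails below this value.

Martins Afonso and Meneveau [7] simulated the model down to $\tau/T=10^{-3}$ and reported three symptoms. The signal contains rare, violent excursions. The invariants $Q$ and $R$ are much smaller than the variance of $A$ would suggest. Most importantly, the autocorrelation decays over a time comparable to $T$. This contradicts both the premise of the closure and direct numerical simulations [8]. The cause of the long correlation was left open.

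Later analytical work on the closure has used instanton and perturbation methods for single-time statistics at moderate $\mathrm{Re}$ [9–11]. The closest study is that of Alqahtani, Grigorio and Grafke [12]. They found an additional fixed point of the axisymmetric reduction at $\tau/T=0.05$, and observed numerically that intense strain events acquire transverse vorticity at higher $\mathrm{Re}$. Other authors have reached high $\mathrm{Re}$ by changing the model [13–15]. We know of no derivation of the time correlations of the RFD closure as $\tau/T\to0$.

Here we obtain this limit for the excursions that start on the Vieillefosse tail. We prove that

$$A(t_*+u)\simeq\frac{3}{2\tau}\Big(\frac Tu\Big)^{1/2}N\qquad\text{for }\tau^{2/3}T^{1/3}\ll u\ll T,$$

where $t_*$ is the onset time and $N$ is a unit simple shear. The autocorrelation of such a burst is

$$a(s)=\min\Big\{1,\ \frac32\,\frac{\log(T/s)}{\log(T/\tau)}\Big\}+o(1).$$

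The constants depend neither on the initial state nor on the forcing. Each burst displays all three symptoms found in [7].

Section 2 recalls the model and collects exact relations. Section 3 follows a burst through its three stages. Section 4 derives the time correlations and the stationary bounds. Section 5 treats the linearized closure, and section 6 concludes. Appendix A shows that random forcing produces bursts with a probability that does not vanish with $\tau$.

## 2. Review of the RFD closure and exact relations

We set $T=1$, write $A:A'=A_{ij}A'_{ij}$ and $|A|^2=A:A$, and use the invariants $Q=-\operatorname{tr}A^2/2$ and $R=-\operatorname{tr}A^3/3$. The model for the traceless tensor $A$ reads

$$A(t)=A(0)+\int_0^tV(A)\,dt'+Z(t),\qquad V(A)=-A^2-2QP-DA, \tag{1}$$

with

$$E=e^{-\tau A},\qquad g=|E|^2,\qquad P=E^{\mathsf T}E/g,\qquad D=g/3 .$$

Here $E^{\mathsf T}E$ is the inverse of the modelled Cauchy–Green tensor. The impulse $Z$ is the time integral of the forcing. It is continuous and traceless, with $Z(0)=0$.

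For white or short-correlated forcing, $Z$ is exactly or nearly a Brownian motion of intensity $\sigma$ (appendix A). In [4] and in case I of [5], $\sigma$ is independent of $\tau$. The amplitudes calibrated in [7] are $4.5$ at $\tau=10^{-2}$ and $14.35$ at $\tau=10^{-3}$, with correlation time $\tau$. Both correspond to $\sigma\simeq0.45$. The relevant limit is therefore $\tau\to0$ with $Z$ of order one.

Let $\omega$ be the vorticity, and define

$$r=|\omega|,\quad \hat\omega=\omega/r,\quad W=A\omega=A^{\mathsf T}\omega,\quad \lambda=\hat\omega\cdot W/r,\quad m=|\hat\omega\times W|/r .$$

Thus $\lambda$ is the vortex stretching rate and $m$ the tilting rate. Since $P$ is symmetric, differentiation along $V$ gives

$$\dot\omega=W-D\omega,\qquad \dot W=-2QP\omega-2DW,\qquad \dot Q=-3R-(k+2D)Q, \tag{2}$$

where $k=-2\operatorname{tr}(AP)$. The cancellation of $A^2\omega$ in the second equation is the one known for the Euler equations [16]. It follows that

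$$\dot\lambda=m^2-\lambda^2-2Q\,\hat\omega\cdot P\hat\omega-D\lambda,\qquad \dot m\le-(2\lambda+D)m+2|Q|\,|\hat\omega\times P\hat\omega| . \tag{3}$$

Choose an orthonormal basis whose first vector is $\hat\omega$ and whose first two vectors span a plane containing $W$. The first row and first column of $A$ are then both $(\lambda,m,0)$. The remaining $2\times2$ block has trace $-\lambda$ and determinant $Q+\lambda^2+m^2$. Expanding $R=-\det A$, and applying the Cayley–Hamilton theorem to this block, we obtain

$$R=-\lambda(Q+\lambda^2+m^2)+O(m^2|A|),\qquad A^2=-\lambda A+O(m|A|+\lambda^2+|Q|). \tag{4}$$

We shall also use the identity $|A|^2=r^2-2Q$.

## 3. Analytical investigation of the dynamics at small $\tau$

At a generic RE singularity, $(t_s-t)A(t)$ tends to a non-symmetric tensor $K$ with eigenvalues $(1,1,-2)$ and $K^2+K=2I$ [1,2]. The vorticity of $K$ is an eigenvector with eigenvalue 1. Hence $\lambda\to\infty$, $Q/\lambda^2\to-3$ and $m/\lambda\to0$, while $r/\lambda$ has a positive limit. For a suitable $n_0>1$, such a solution therefore enters the set

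$$\mathcal F=\{\Lambda\le\lambda\le2\Lambda,\ \ |Q/\lambda^2+3|\le\delta_0,\ \ m\le\delta_0\lambda,\ \ n_0^{-1}\le r/\lambda\le n_0\},$$

however large $\Lambda$ and small $\delta_0$ may be. This set is independent of $\tau$ and has non-empty interior in the eight-dimensional phase space.

We write $f\lesssim f'$ for $f\le Cf'$, and $f\asymp f'$ if the reverse bound also holds. Constants never depend on $\tau$.

**Theorem 1.** *For any $n_0>1$ and $M>0$ there are $\delta_0,\Lambda>0$ and $h\in(0,1)$ with the following property. Let $A(0)\in\mathcal F$, let $|Z|\le M$ on $[0,2]$, and let $\tau$ be small. Then there are a time $t_*\le1$ and a simple shear $N$ ($N^2=0$, $|N|=1$) such that the solution of (1) exists up to $L=t_*+h$, and:*

*(i) for $0\le u\le h$, the tensor $A=A(t_*+u)$ satisfies*

$$\tau|A|\asymp\min\{1+u/\tau,\ u^{-1/2}\},\qquad \big|A/|A|-N\big|\le1/4;$$

*(ii) for every $\epsilon>0$ there is $X$ such that, for all small $\tau$,*

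$$\big|\tau\sqrt u\,A(t_*+u)-\tfrac32N\big|\le\epsilon\qquad\text{if }X\tau^{2/3}\le u\le1/X;$$

*(iii) $\int_0^L|Q|\,dt\lesssim\tau^{-1}$ and $\int_0^L\omega\cdot W\,dt\asymp\tau^{-8/3}$.*

*All estimates are uniform in $A(0)$ and $Z$.*

We call such a record a *burst*. The proof occupies the rest of this section. We work with $Y=A-Z$, which is differentiable and obeys $dY/dt=V(A)$. Until the end of the section, $\omega,W,Q,r,\lambda,m$ refer to $Y$, and a subscript $A$ marks the same quantities for $A$.

### 3.1. Approach along the Vieillefosse tail

Put $x=Q/\lambda^2$ and $\phi=m/\lambda$. Consider the region

$$|x+3|\le\delta_1,\quad \phi\le\delta_1,\quad (2n_0)^{-1}\le r/\lambda\le2n_0,\quad \Lambda\le\lambda\le\delta/\tau,$$

with small constants $\delta_1\le1/2$ and $\delta<1/3$. In it $|Y|\asymp\lambda$ and $V(A)=V(Y)+O(\lambda)$. For the tensor $Y$ we have $P=I/3+O(\tau\lambda)$ and $k=O(\tau\lambda^2)$. We also have $\hat\omega\times P\hat\omega=O(\tau m)$, because $Y\hat\omega=Y^{\mathsf T}\hat\omega=\lambda\hat\omega+O(m)$.

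Use the time $z=\int\lambda\,dt$, and set $\varepsilon=1/\lambda+\tau\lambda$. Equations (2)–(4) give

$$\begin{aligned}
(\log\lambda)_z&=1+O(|x+3|+\phi^2+\varepsilon),\\
x_z&=\tfrac13(x+3)(4x+3)+O(\phi^2+\varepsilon),\\
\phi_z&\le-\phi\,[3+O(|x+3|+\phi^2+\tau\lambda)]+O(1/\lambda),\\
(\log(r/\lambda))_z&=O(|x+3|+\phi^2+\varepsilon).
\end{aligned}$$

For small $\delta_1$, $\delta$ and $1/\Lambda$, the growth rate of $\lambda$ lies between $1/2$ and $3/2$, while $|x+3|$ and $\phi$ are damped at a rate of at least 2. Integration gives $\phi\le\delta_0e^{-2z}+C/\lambda$. It also shows that $|x+3|$ and $\int(|x+3|+\phi^2+\varepsilon)\,dz$ are $O(\delta_0+\delta+1/\Lambda)$.

After decreasing $\delta_0$, $\delta$ and $1/\Lambda$ further, the solution can thus leave the region only through $\lambda=\delta/\tau$. It does so at a time $t_0\le2/\Lambda\le1/2$, and $\phi(t_0)\to0$ as $\tau\to0$. Consequently $\tau Y(t_0)$ approaches the compact set

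$$\mathcal K=\{m=0,\ \lambda=\delta,\ |x+3|\le\delta_1,\ (2n_0)^{-1}\le r/\lambda\le2n_0\}.$$

### 3.2. Conversion of strain into shear

As a function of $(t-t_0)/\tau$, the tensor $\tau Y$ obeys the inviscid unforced closure, up to terms that are $O(\tau)$ on bounded sets. This limiting equation is (1) with $\tau=1$, $D=0$ and $Z=0$. We solve it for data in $\mathcal K$, denoting its time derivative by a prime.

When $m=0$ the tensor is block diagonal, and it remains so. Write the block perpendicular to $\omega$ as $-\frac\lambda2I+wJ+\Sigma$. Here $w=r/2$, $J$ is the rotation by a right angle, and $\Sigma$ is symmetric with eigenvalues $\pm\zeta$. Define

$$q=w^2-\zeta^2,\qquad f_1=\frac{\sin\sqrt q}{\sqrt q},\qquad f_2=\frac{\sin2\sqrt q}{2\sqrt q}.$$

The exponential of minus this block is $e^{\lambda/2}[\cos\sqrt q\,I-f_1(wJ+\Sigma)]$. Substitution gives $Q=q-\frac34\lambda^2$ and

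$$w'=\lambda w,\qquad \lambda'=-\lambda^2-2pQ,\qquad q'=2\lambda q-bQ, \tag{5}$$

where

$$G=e^{-3\lambda}+2+4\zeta^2f_1^2,\qquad p=e^{-3\lambda}/G,\qquad b=8\zeta^2f_2/G .$$

Note that $p\le1/3$ for $\lambda\ge0$. With $H=q/w^2$ and $\chi=w^2/\lambda$, system (5) implies

$$(\lambda w)'=-2pQw,\qquad H'=-bQ/w^2,\qquad Q'=3\lambda^3+(2\lambda+3p\lambda-b)Q, \tag{6}$$

$$x'=\lambda\big[(1+px)(3+4x)-xb/\lambda\big],\qquad(\log\chi)'=\lambda(3+2px). \tag{7}$$

**Lemma.** *Suppose that initially $w>0$, $0<\lambda<1/3$ and $x<-3/2$. Then the solution of (5) exists for all later times. Moreover $w\to\infty$, $\lambda w$ has a positive finite limit, and $Q/\lambda^2\to0$.*

*Proof.* **(a) $Q$ reaches zero while $0<\lambda<1/3$.** As long as $Q<0$, the product $\lambda w$ increases, so $\lambda>0$. We check that $\lambda'<0$ at $\lambda=1/3$. For $q\ge0$ this follows from $2p|Q|\le1/[6(1+2e)]<1/9$. For $q=-y^2<0$ we have $\zeta^2\ge y^2$, so $p\le1/(1+2e\cosh2y)$. It is then enough that

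$$\tfrac32+18y^2<6.4+10.8y^2+3.6y^4\le1+2e\cosh2y .$$

The first inequality is a quadratic condition in $y^2$ with negative discriminant. Thus $\lambda<1/3$. Since $H$ increases, the solution stays bounded on bounded intervals.

Suppose $Q$ stayed negative forever. Then $w\to\infty$, and $\zeta^2\ge w^2-1/12\to\infty$. For $q<0$ we have $f_2\ge f_1^2\ge1$, and for $0\le q\le1/12$ we have $f_2\ge17/18$ and $f_1\le1$. Hence eventually $b\ge3/2$, and (6) gives $Q'\ge3\lambda^3-Q/2$. But $\lambda'\ge-\lambda^2$, so $\lambda$ decays at most like $1/t$. This forces $Q$ to become positive, a contradiction.

**(b) At the first zero of $Q$, $\chi>1$.** In the strip $-3/2\le x\le0$ we have $|q|\le1/12$, so $f_2\le1.06$. The ratio $\upsilon=\zeta^2/\lambda$ is at most $\chi+3\lambda/4$.

Consider the last passage through $x=-3/2$ before this zero. There $x'\ge0$, which by (7) means $b/\lambda\ge2-3p$. Multiplying by $G$ and using $f_1\ge1$, we find

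$$8\upsilon(1.06-\lambda)\ge4-e^{-3\lambda}\ge3+3\lambda-4.5\lambda^2 .$$

If $\chi\le1/3$, the left side is at most $2.83+3.7\lambda-6\lambda^2$, which is smaller than the right side for every $\lambda$. So $\chi>1/3$ at this passage.

Inside the strip $\chi$ increases. Assume it stays at most 1. We have $f_1\ge1$ for $q\le0$, and $f_2\le f_1^2\le1$ for $q>0$. In both cases

$$\frac b\lambda\le\frac{8.48\,\upsilon}{3-3\lambda+4\lambda\upsilon}\le\frac{8.48\,(1+3\lambda/4)}{3+\lambda+3\lambda^2}\le3 .$$

Equation (7) then gives $x'\le3\lambda$ throughout the strip. It also gives $(\log\chi)'\ge2\lambda$ for $x\le-3/4$, and $(\log\chi)'\ge5\lambda/2$ for $x\ge-3/4$. Crossing the strip therefore raises $\log\chi$ by at least $\frac12+\frac58>\log3$. This contradicts $\chi\le1$.

**(c) The stretching rate stays positive.** Mark values at the first zero of $Q$ with a subscript 1. By (b), $w_1^2>\lambda_1$ and $H_1\le3\lambda_1/4<1/4$.

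Consider the maximal subsequent interval on which $\lambda>0$ and $q<1/3$. On it $Q\ge0$ by (6), and $f_2\ge1-2q/3\ge7/9$. Thus $H$ and $\lambda w$ do not increase, $\zeta^2\ge3w^2/4$, and

$$b\ge\frac79\,\frac{8\zeta^2}{3+4\zeta^2}\ge\frac76\lambda_1 . \tag{8}$$

For $w\le2w_1$ we have $q\le H_1w^2\le3\lambda_1^2$. For $w\ge2w_1$ we have $\lambda\le\lambda_1/2$ and, by the first inequality in (8), $b\ge8\lambda_1/3$. These give $q'<0$ at $q=3\lambda_1^2$. Hence $q\le3\lambda_1^2<1/3$ throughout.

Next, (6) can be written $H=-H'/b+3\lambda^2/(4w^2)$. Also $\lambda^2w^{-2}dt\le\lambda_1w_1w^{-4}dw$. Therefore

$$\int H\,dt\le\frac{6H_1}{7\lambda_1}+\frac{\lambda_1}{4w_1^2}\le\frac{25}{28}.$$

Since $2p/b\le1/(4\zeta^2f_2)\le3/(7w^2)$, equation (6) gives $-(\lambda w)'\le-\frac37wH'$. We integrate by parts, using $w'\le\lambda_1w_1$:

$$\lambda_1w_1-\lambda w\le\frac37\Big(w_1H_1+\lambda_1w_1\int H\,dt\Big)\le\frac{69}{98}\,\lambda_1w_1 .$$

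So the interval is infinite, and $\lambda w$ decreases to a positive limit. It follows that $w\asymp t$ and $\lambda\asymp1/t$ at large times. Finally, (6) and (8) give $Q=O(t^{-3})$. ∎

We return to the original units and define

$$\gamma=\tau r,\qquad \mu=\lambda-\frac{Q}{\tau r^2},\qquad l=\tau\mu,\qquad \eta=\gamma^{-2/3}.$$

Fix any $\Gamma$. By the lemma, every inviscid orbit starting in $\mathcal K$ eventually satisfies

$$\gamma>2\Gamma,\qquad0<l<\eta,\qquad m<\mu\gamma^{-1/2},\qquad|Q|<\mu^2 . \tag{9}$$

These conditions are open and involve only the tensor $\tau Y$. By continuous dependence and a finite covering of $\mathcal K$, the true solution satisfies (9) at some time $t_*=t_0+O(\tau)$, with $\gamma\asymp1$ and $l\asymp1$ there. The first two stages also give

$$\int_0^{t_*}|A|\,dt\lesssim\log(1/\tau),\qquad\int_0^{t_*}|A|^n\,dt\lesssim\tau^{1-n}\quad(n>1). \tag{10}$$

### 3.3. Growth and decay of the shear

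Let $\rho=\gamma^2/(3\mu)$, which compares viscous damping with stretching. We show that the solution stays in the region

$$\gamma\ge\Gamma,\quad0<\rho\le4,\quad l\le\eta,\quad m\le\mu\gamma^{-1/2},\quad|Q|\le C_1(r+\mu^2). \tag{11}$$

The constant $C_1\ge1$, and after it $\Gamma$, will be chosen large in terms of $M$. The solution lies in this region at $t_*$, where $\rho\asymp\tau$.

**The closure terms.** In (11) we have $\mu\ge\gamma^2/12$ and $\tau\gamma\lesssim l/\gamma$. It follows that $\lambda=\mu(1+O(\eta))$ and $\tau|A|=\gamma(1+O(l))$. Passing from $Y$ to $A$ changes $\omega,\lambda,m$ by $O(1)$, and $W,Q$ by $O(r)$. By (4),

$$|Q_A|\lesssim r+\mu^2,\qquad|A^2|\lesssim\mu r,\qquad|R_A|\lesssim\mu r+\mu^2/\tau . \tag{12}$$

The tensor $B=\tau A$ is large, but $B^2=O(l\gamma)$ and both its invariants are $O(l)$. By the Cayley–Hamilton theorem, $E=c_0I-c_1B+c_2B^2$. The coefficients are entire functions of the two invariants, so $c_0,c_1=1+O(l)$ and $c_2=O(1)$. Hence

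$$E=I-B+O(l\gamma),\qquad EB=B+O(l\gamma).$$

Also $B\omega_A=B^{\mathsf T}\omega_A=O(lr)$, so $E\omega_A$ and $E^{\mathsf T}\omega_A$ both equal $\omega_A+O(l\gamma r)$. Using $g\operatorname{tr}(BP)=EB:E$, we obtain

$$g=\gamma^2(1+O(\eta)),\qquad k=\frac{2\gamma^2}{\tau g}(1+O(l)),\qquad P\omega_A=\frac{\omega_A}g+O(lr). \tag{13}$$

In particular $D=\rho\mu(1+O(\eta))$, $k\ge1/\tau$ and $|V(A)|\lesssim\mu r$.

**Elimination of $Q$.** The vorticity is linear in the tensor, while $W$ and $Q$ are quadratic. Equation (2) therefore gives

$$\begin{aligned}
d\omega/dt&=W_A-D\omega_A,\\
dW/dt&=-2Q_AP\omega_A-2DW_A+O(|V(A)|),\\
dQ/dt&=-(k+2D)Q_A-3R_A+O(|V(A)|).
\end{aligned} \tag{14}$$

The forcing can make the term $Q_AP\omega_A$ large, so we remove it by a change of variable. Put $v=\omega/(\tau r^2)$ and $\widetilde W=W-Qv$. By (13), $kv=(2\omega/g)(1+O(l))$, so the leading terms in $Q_A$ cancel in $d\widetilde W/dt$.

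We have $|v|=1/\gamma$, $|dv/dt|\lesssim\mu/\gamma$ and $|\widetilde W-W|\lesssim\eta\mu r$. The remainders in $d\widetilde W/dt+2DW$ are bounded by multiples of

$$lr(r+\mu^2),\qquad\mu r,\qquad\mu(r+\mu^2)/\gamma,\qquad|R_A|/\gamma .$$

Their ratios to $\mu^2r$ are $\gamma/\mu+l$, $1/\mu$, $O(1/\gamma)$ and $O(1/\gamma)$, all of which are $O(\eta)$. Thus

$$\frac{d\omega}{dt}=\widetilde W-D\omega+O(\eta\mu r),\qquad\frac{d\widetilde W}{dt}=-2D\widetilde W+O(\eta\mu^2r).$$

The components of $\widetilde W/r$ along and across $\omega$ have magnitudes $\mu$ and $m$. As in (3), it follows that

$$\frac{d\mu}{dt}=-(\mu+D)\mu+O(\eta\mu^2),\qquad\frac{dm}{dt}\le-(2\mu+D)m+O(\eta\mu^2),$$

where we have used $m^2\le\eta\mu^2$. In the time $z=\int_{t_*}^t\mu\,dt'$ we arrive at

$$\begin{aligned}
(\log\gamma)_z&=1-\rho+O(\eta),&\qquad(\log\mu)_z&=-1-\rho+O(\eta),\\
(\log\rho)_z&=3-\rho+O(\eta),&\qquad(m/\mu)_z&\le-m/\mu+O(\eta).
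\end{aligned} \tag{15}$$

**Trapping.** For large $\Gamma$, none of the four upper bounds in (11) can be crossed:

- At $\rho=4$, $\rho$ decreases.
- The logarithm of $l\gamma^{2/3}$ has derivative $-\frac13-\frac53\rho+O(\eta)<0$.
- Where $m\gamma^{1/2}/\mu=1$, its logarithm has derivative at most $-\frac12+O(\gamma^{-1/6})<0$.
- Once $\Gamma$ is large, (4) gives $|Q_A-Q|+\tau|R_A|+\tau|V(A)|\le C(r+\mu^2)$ with $C$ independent of $C_1$. For large $C_1$, equation (14) then makes $|Q|$ decay at a relative rate of at least $1/(2\tau)$ on the boundary $|Q|=C_1(r+\mu^2)$. The bound itself varies only at the rate $O(\mu)=O(\eta/\tau)$.

The region (11) is bounded for each $\tau$. The solution therefore exists and remains in it until $\gamma$ falls to $\Gamma$.

**The amplitude.** Let $u=t-t_*$. From (15),

$$\frac d{du}\frac1\mu=1+\rho+O(\eta)\in[\tfrac12,6], \tag{16}$$

so $1/\mu\asymp\tau+u$.

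The variable $\rho$ grows exponentially in $z$ until it equals 2, and afterwards stays in $[2,4]$. The amplitude $\gamma$ grows exponentially while $\rho\le1/2$, and decays exponentially once $\rho\ge2$. The passage between these values takes a bounded $z$-interval.

Up to $\rho=2$, the integrals $\int\rho\,dz$ and $\int\eta\,dz$ are thus bounded. This gives $\gamma\asymp e^z\asymp1+u/\tau$ and $\rho\asymp\tau e^{3z}$. The value $\rho=2$ is reached at a time $u_p\asymp\tau^{2/3}$, when $\gamma\asymp\tau^{-1/3}$.

Afterwards $\gamma^2=3\rho\mu\asymp1/u$. More precisely, $\gamma^2\ge1/(u+O(\tau))$ by (16), so $\gamma>\Gamma$ up to $h=1/(2\Gamma^2)$.

When $u/\tau^{2/3}\to\infty$ and $u\to0$, we have $z-z(u_p)\to\infty$ and $\eta\to0$. Then (15) gives $\rho\to3$, and (16) gives $4u\mu\to1$. Therefore

$$u\gamma^2\to9/4 . \tag{17}$$

**The orientation.** By (4) and (12), $V(A)$ differs from a multiple of $Y$ by $O(mr+r+\mu^2)$. Hence $|(Y/|Y|)_z|\lesssim\gamma^{-1/2}$. Because $\gamma$ decreases exponentially in $z$ on either side of its peak, $Y/|Y|$ differs from its value at $u_p$ by $O(\gamma^{-1/2})$.

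By (12), the square of that value is $O(\mu/r)=o(1)$. It is therefore within $o(1)$ of a unit tensor $N$ with $N^2=0$. Together with (17), this proves (i) and (ii) for large $\Gamma$.

Finally, $\int_0^h(r+\mu^2)\,du\lesssim1/\tau$, and

$$\int_0^h\omega_A\cdot W_A\,du\asymp\tau^{-2}\int\gamma^2\,dz\asymp\tau^{-8/3}.$$

With (10), this proves (iii). ∎

## 4. Time correlation structure

### 4.1. The law of a burst

For a burst recorded on $[0,L]$, define the autocorrelation

$$a(s)=\frac{\int_0^{L-s}A(t):A(t+s)\,dt}{\int_0^L|A|^2\,dt}.$$

**Theorem 2.** *Under the hypotheses of Theorem 1, as $\tau\to0$,*

$$a(s)=\min\Big\{1,\frac{3\log s}{2\log\tau}\Big\}+o(1)\quad\text{uniformly for }0<s\le h, \tag{18}$$

$$\int_0^L|A|^2dt=\Big(\frac32+o(1)\Big)\frac{\log(1/\tau)}{\tau^2},\qquad\int_0^La(s)\,ds\asymp\frac1{\log(1/\tau)}, \tag{19}$$

$$\int_0^L|A|^ndt\asymp\tau^{-n-(n-2)/3}\qquad(n>2). \tag{20}$$

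*Proof.* Let $I(s)$ be $\tau^2$ times the numerator of $a(s)$, and put $u_0=\max(s,\tau^{2/3})$. By (10) and (i), the times $t\le t_*$ contribute $O(\tau^{2/3}\log(1/\tau))$ to $I(s)$.

Fix a large $X$. By (i), the ranges $u\le Xu_0$ and $u\ge1/X$ contribute an amount bounded in terms of $X$ alone. In the remaining range, if there is one, (ii) shows that the integrand is $9/(4u)$, with a relative error that vanishes as $X\to\infty$. Letting $\tau\to0$ and then $X\to\infty$ gives, uniformly in $0\le s\le h$,

$$I(s)=\tfrac94\log(1/u_0)+o(\log(1/\tau)).$$

This proves (18) and the first part of (19).

The numerator of $a$ integrates over $s$ to $\frac12|\int_0^LA\,dt|^2$. By (i) and (10), this is $\asymp\tau^{-2}$, which proves the second part of (19). Estimate (20) follows directly from (i) and (10). ∎

The mean of $A$ over the record is $O(1/\tau)$, so subtracting it does not affect (18). The same law holds for each component $A_{ij}$ for which $N_{ij}$ stays away from zero.

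The autocorrelation tends to 1 at every lag up to $\tau^{2/3}$, and in particular at every fixed multiple of $\tau$. It falls to a level $c\in(0,1)$ only at the lag $\tau^{2c/3+o(1)}$. For the level $0.2$ used in [7], this is $\tau^{2/15}$ to leading order, or about $0.4\,T$ at $\tau=10^{-3}$. Such a weak dependence is consistent with the lag of order $T$ reported there.

Averages over the record, denoted by brackets, obey

$$\frac{\langle|A|^4\rangle}{\langle|A|^2\rangle^2}\asymp\frac{\tau^{-2/3}}{\log^2(1/\tau)},\qquad\frac{\langle|Q|\rangle}{\langle|A|^2\rangle}\lesssim\frac\tau{\log(1/\tau)},\qquad\frac{\langle\omega\cdot W\rangle}{\langle|A|^2\rangle^{3/2}}\asymp\frac{\tau^{1/3}}{\log^{3/2}(1/\tau)}.$$

The first two relations express the other two symptoms: violent intermittency and anomalously small $Q$. The third shows that normalized enstrophy production vanishes, although it is of order one in turbulence.

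### 4.2. Stationary statistics

Consider white or Ornstein–Uhlenbeck forcing of fixed intensity $\sigma>0$, as specified in appendix A. Take $n_0=2$ and $M=1$ in Theorem 1.

**Corollary.** *For a sequence $\tau\to0$, let $A$ be a stationary solution of (1) with finite variance. Suppose that $\mathbb P(|A|\le M_0)\ge p_0>0$, with $M_0$ and $p_0$ independent of $\tau$. Then there is $c>0$ such that, for small $\tau$ and $0<s\le h/4$,*

$$\frac2s\int_0^s\Big(1-\frac{s'}s\Big)\,\mathbb E[A(0):A(s')]\,ds'\ \ge\ \frac c{\tau^2}\log\frac1{\max(s,\tau^{2/3})}. \tag{21}$$

*Moreover $\mathbb E|A|^2\gtrsim\tau^{-2}\log(1/\tau)$, and $\mathbb E|A|^n\gtrsim\tau^{-n-(n-2)/3}$ for $n>2$.*

*Proof.* By stationarity, the left side of (21) equals

$$\frac13\,\mathbb E\int_0^3\Big|\frac1s\int_t^{t+s}A\,dt'\Big|^2dt .$$

By appendix A, a burst starts at time 1 with a probability bounded below uniformly in $\tau$. On this event, (i) bounds the inner average from below by a multiple of $\tau^{-1}u^{-1/2}$ for $\max(s,\tau^{2/3})\le u\le h-s$. The integrand is non-negative everywhere else, so (21) follows. Restricting the time integral of $|A|^n$ to the burst in the same way, (19) and (20) give the moment bounds. ∎

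Under this hypothesis, Reynolds-independent forcing cannot give the Kolmogorov scaling $\mathbb E|A|^2\asymp\tau^{-2}$. If the variance has the smallest order allowed, $\tau^{-2}\log(1/\tau)$, the lag-averaged autocorrelation at $s=\tau^\alpha$ stays above a constant times $\alpha$, for $0<\alpha\le2/3$. In every case, a covariance of at least order $\tau^{-2}$ survives averaging over lags of order $T$.

## 5. Blow-up in the linearized equations

To first order in $\tau$, the unforced closure is [7]

$$\dot A=-A^2-\tfrac23QI+\tfrac43\tau QS-A,\qquad S=(A+A^{\mathsf T})/2 .$$

It was noted in [7] that the term $\frac43\tau QS$ amplifies strain when $Q>0$. This amplification does produce a singularity.

**Proposition.** *For every $\tau>0$, the linearized closure has solutions that blow up in finite time.*

*Proof.* The axisymmetric tensors, which are those of section 3.2 with $\Sigma=0$, form an invariant set. On it $Q=w^2-\frac34\lambda^2$, and

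$$\dot w=(\lambda-1)w,\qquad\dot Q=3\lambda(Q+\lambda^2)-2\tau\lambda^2Q-2Q .$$

Take $w_0>\max(1,15/(2\tau))$, and consider the region $\lambda>0$, $w\ge w_0$, $0\le Q\le w^2/4$. In it $\lambda\ge w$, so $\dot w\ge w(w-1)>0$.

On $Q=0$ we have $\dot Q=3\lambda^3>0$. On $Q=w^2/4$ we have $\lambda=w$, so $\dot Q<w^3(15/4-\tau w/2)<0$. The region is therefore invariant, and the inequality for $\dot w$ forces blow-up. ∎

## 6. Conclusions and perspectives

The long memory of an RFD burst has a simple origin. The modelled pressure Hessian is proportional to $Q$. It halts the RE divergence by driving $Q$ to nearly zero, and so switches itself off. What remains is a simple shear, which the self-amplification term cannot reorient.

Stretching raises this shear to an amplitude of order $\tau^{-4/3}$. The viscous term then catches up and locks at three times the stretching rate. The resulting $u^{-1/2}$ decay distributes the variance evenly over the logarithm of time between $\tau^{2/3}$ and $T$, which produces (18).

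The forcing enters only through the bound on its time integral. Changing its correlation time therefore cannot change the law, in agreement with the tests in [7].

Theorems 1 and 2 hold for every trajectory entering $\mathcal F$ with a bounded impulse. For stationary statistics we have obtained lower bounds only, under the hypothesis of the corollary. We have not proved that stationary solutions exist, or that bursts of this type carry all of their variance. Proving both would be the route to establishing (18) for the stationary autocorrelation. For modelling purposes, the analysis suggests that a high-Reynolds-number closure needs a term that acts on a simple shear within a few Kolmogorov times.

## Appendix A. Random forcing and the occurrence of bursts

Let $\Xi$ be the traceless tensorial Brownian motion with covariance $(2\delta_{ik}\delta_{jl}-\frac12\delta_{ij}\delta_{kl}-\frac12\delta_{il}\delta_{jk})\,t$ [6], independent of $A(0)$. White forcing corresponds to $Z=\sigma\Xi$.

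Correlated forcing is the stationary process $\theta\,dF=-F\,dt+\sigma\,d\Xi$, for which $\sigma=F_{12}^{\rm rms}\sqrt\theta$. We assume that $\theta\to0$ with $\tau$. Then

$$Z(t)=\sigma\Xi(t)-\theta[F(t)-F(0)],$$

and the last term tends to zero in probability, uniformly on $[0,3]$.

Fix an interior point $A_1$ of $\mathcal F$, and let $|A(0)|\le M_0$. As $\tau\to0$, the field $V$ converges in $C^1$ on bounded sets to $V_0(A)=-A^2-\frac23QI-A$. Let $A_c(t)$ be the straight path from $A(0)$ to $A_1$ in unit time, and put

$$Z_c(t)=A_c(t)-A(0)-\int_0^tV_0(A_c)\,dt' .$$

By Gronwall's inequality there is $\epsilon>0$ such that, for small $\tau$, the bound $\sup_{[0,1]}|Z-Z_c|\le2\epsilon$ implies $A(1)\in\mathcal F$.

The paths $Z_c$ are uniformly bounded in $C^1$, and $\Xi$ is non-degenerate on traceless tensors. By the Cameron–Martin formula, the event $\sup_{[0,1]}|\sigma\Xi-Z_c|\le\epsilon$ has a probability bounded below uniformly in $A(0)$. The independent event $\sup_{[1,3]}\sigma|\Xi(t)-\Xi(1)|\le1/2$ also has positive probability.

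When both events occur, Theorem 1 applies from time 1, outside an event of vanishing probability in the correlated case. A burst thus starts with probability at least $p_1\,\mathbb P(|A(0)|\le M_0)-o(1)$, where $p_1>0$ depends only on $\sigma$ and $M_0$.
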